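\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\dd}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\calc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\head}[1]{\medskip\noindent{\slshape\sffamily #1}\par\nopagebreak\smallskip}
\newcommand{\runin}[1]{\smallskip\noindent{\slshape\sffamily #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\numberwithin{equation}{section}

\title[Fatou and Privalov Theorems for $J$-Holomorphic Mappings]
{Short Proofs of the Fatou and Privalov Theorems for $J$-Holomorphic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the Fatou-type and Privalov-type theorems of
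Ivashkovich and Rosay for $J$-holomorphic discs, and of their Blaschke
condition, under the original hypotheses. The only theorem on boundary limits
that we use is Fatou's theorem for harmonic functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Fatou, Blaschke and Privalov, a bounded holomorphic function
on the unit disc $\dd$ has angular limits at almost every point of the unit
circle $\T$, cannot have too many zeros, and is determined by its limits on any
set of positive measure. Ivashkovich and Rosay \cite{IR2} extended all three
facts to $J$-holomorphic discs in an almost complex manifold $(X,J)$. The
purpose of this paper is to obtain their results by simpler means.

\smallskip
We use their notion of boundedness.
\begin{itemize}
\item A $J$-holomorphic map $u:\dd\to X$ is {\slshape\sffamily bounded} if
$K=\overline{u(\dd)}$ is compact and some neighborhood of $K$ carries a
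strictly $J$-plurisubharmonic function $\rho$.
\end{itemize}
The function $\rho$ is only upper semi-continuous. It may take the value
$-\infty$, provided that $\rho\circ u\not\equiv-\infty$ (see \S 2.1).

\begin{thm}\label{fatou}
If $J$ is continuous, every bounded $J$-holomorphic map $u:\dd\to X$ has a
non-tangential limit at almost every point of $\T$.
\end{thm}

For Lipschitz structures the fibers of such a map are sparse.

\begin{thm}\label{bla}
If $J$ is Lipschitz and $u:\dd\to X$ is $J$-holomorphic, bounded and
non-constant, then $\sum_{\zeta\in u^{-1}(p)}(1-|\zeta|)<\infty$ for each
$p\in X$.
\end{thm}

The uniqueness theorem needs no boundedness. It assumes $J\in\calc^{1,Lip}$,
which means that the first derivatives of $J$ are Lipschitz.

\begin{thm}\label{priva}
Let $J\in\calc^{1,Lip}$. If two $J$-holomorphic maps $u_1,u_2:\dd\to X$ have the
same non-tangential limit at each point of a set $E\subset\T$ of positive
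measure, then $u_1\equiv u_2$. It is enough to have the limits within one cone
around each radius ending in $E$, with aperture depending on the radius.
\end{thm}

\runin{Notes.} 1) The only earlier proofs of these theorems that we know are
those of \cite{IR2}. There Theorem \ref{fatou} rests on Littlewood's radial
limit theorem \cite{L}, on its extension to oblique rays (see \cite{D}), and on
a derivative bound obtained from Brody's lemma. We use none of the three.
Instead we recenter $u$ at a point $a$ tending to the boundary. The recentered
maps tend to a constant in the mean, and their energy tends locally to zero.
The usual interior estimate then gives the convergence of $u(a)$. Pointwise
derivatives do not enter, which is convenient because discs need not be
Lipschitz when $J$ is only continuous.

\smallskip\noindent
2) In \cite{IR2} Theorem \ref{priva} is deduced from Elkhadhra's theorem
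\cite{E} on the pluripolarity of $J$-complex submanifolds. The deduction uses
Lusin's theorem, a rectifiable sawtooth domain, its conformal map onto $\dd$,
and the theorem of F. and M. Riesz. We replace Elkhadhra's theorem by a short
computation with the explicit vector $(I-iJ(u_1))(u_1-u_2)$, and the rest by one
harmonic barrier. The same computation gives Theorem \ref{bla} without
approximating $J$ by smoother structures.

\smallskip\noindent
3) Several ingredients have earlier sources, although we prove each of them
here. Lemma \ref{mean} is a form of Ziomek's theorem \cite{Z}. Lemma
\ref{energy} is a weak form of the a priori estimate in
\cite[Lemma 3.1]{IS2}, and its first step is the standard $L^p$ argument, see
\cite{Si}. The $\log\log$ singularity in \S 3 is due to Rosay (see \cite{Ro})
and is also the one used in \cite{E}. Subtracting the equations of two discs,
and making $J(u_1)$ standard by a matrix factor, are familiar from unique
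continuation \cite[Chapter 2]{MS}, \cite{V}. The barrier is Calder\'on's
\cite{C}. The function $\log|x|+A|x|$ in \S 4 is Chirka's, see
\cite[Lemma 1.4]{IR1}.

\section{Limits in the Mean and non-Tangential Limits}

\head{2.1. Definitions and standard facts}

In local coordinates a $J$-holomorphic map satisfies
\begin{equation}\label{CR}
u_x+J(u)u_y=0 .
\end{equation}
As in \cite{IR2}, we take interior regularity for granted. For all $q<\infty$,
such maps are in $W^{1,q}_{loc}$ if $J$ is continuous, and in
$W^{2,q}_{loc}$, hence $\calc^1$, if $J$ is Lipschitz. See \cite{IS1} and
\cite[Appendix B]{MS}.

\smallskip
Subharmonic functions are allowed to be identically $-\infty$. An upper
semi-continuous function $\rho$ is $J$-plurisubharmonic ($J$-psh) if
$\rho\circ u$ is subharmonic for every $J$-holomorphic disc $u$. It is strictly
$J$-psh if, locally, it remains $J$-psh under all $\calc^2$-small perturbations.
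For such $\rho$, a finite covering gives:
\begin{itemize}
\item[(S)] If $\eta$ is smooth near a compact subset of the domain of $\rho$,
then $M\rho+\eta$ is $J$-psh near that set for all large $M$.
\end{itemize}
The proviso $\rho\circ u\not\equiv-\infty$ is implicit in \cite{IR2} and cannot
be dropped. Indeed, $\log|x|+|x|^2$ is strictly psh on the blow-up of $\cc^2$ at
$0$, and every meromorphic function on $\dd$ is a disc in the exceptional line.

\smallskip
For $a\in\dd$ let $\varphi_a(z)=(a-z)/(1-\bar az)$. This automorphism of $\dd$
is its own inverse. Let $G(z,\zeta)=-\log|\varphi_\zeta(z)|$ be the Green
function. We need two classical theorems, see \cite{T}.
\begin{itemize}
\item[(F)] (Fatou) A non-negative harmonic function on $\dd$ has finite
non-tangential limits a.e. For the Poisson integral of a bounded function the
limits equal that function a.e.
\item[(R)] (F. Riesz) Let $v\not\equiv-\infty$ be subharmonic and bounded above
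on $\dd$, and let $\nu=\frac1{2\pi}\Delta v$. Then
$\int(1-|\zeta|^2)\,d\nu<\infty$ and $v=H-G\nu$, where $H$ is harmonic and
bounded above and $G\nu=\int G(\cdot,\zeta)\,d\nu(\zeta)$.
\end{itemize}
The constant $C$ may change from line to line.

\head{2.2. Two preliminaries}

\begin{lem}\label{mean}
Let $v\not\equiv-\infty$ be subharmonic and bounded above on $\dd$. For almost
every $\xi\in\T$, the functions $v\circ\varphi_a$ converge in $L^1_{loc}(\dd)$
to a finite constant as $a\to\xi$ non-tangentially.
\end{lem}

\begin{proof}
Write $v=H-G\nu$. For $z$ in a compact set, $\varphi_a(z)$ stays at bounded
hyperbolic distance from $a$, so it tends to $\xi$ within a wider angle. Hence
the assertion for $H$ follows from (F).

Since $G$ is conformally invariant and
$\int_\dd G(z,\zeta)\,dx\,dy=\frac\pi2(1-|\zeta|^2)$, we have
\[
\frac2\pi\int_\dd (G\nu)\circ\varphi_a\,dx\,dy
=\int\frac{1-|a|^2}{|1-a\bar\zeta|^2}\,(1-|\zeta|^2)\,d\nu(\zeta).
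\]
The part of the last integral over $|\zeta|\le 1-1/k$ tends to $0$ as
$|a|\to1$. Because $1-|a|^2\le1-|a\bar\zeta|^2$, the remaining part is at most
\[
h_k(a)=\int_{|\zeta|>1-1/k}
\operatorname{Re}\frac{1+a\bar\zeta}{1-a\bar\zeta}\;(1-|\zeta|^2)\,d\nu(\zeta).
\]
Each $h_k$ is harmonic and non-negative, so it has non-tangential limits $h_k^*$
a.e. By Fatou's lemma $\int_\T h_k^*\le2\pi h_k(0)\to0$. Thus $\inf_kh_k^*=0$
a.e., and at those points $(G\nu)\circ\varphi_a\to0$ in $L^1(\dd)$.
\end{proof}

Let now $J$ be continuous and $K\subset X$ compact. Embed a neighborhood of $K$
smoothly in some $\rr^N$, and measure distances and gradients there.

\begin{lem}\label{energy}
There are $\eps,C_0>0$ such that every $J$-holomorphic $u:\dd\to K$ with
$e:=\norm{\nabla u}_{L^2(\dd)}\le\eps$ satisfies $|u(z)-u(0)|\le C_0e$ for
$|z|\le1/3$.
\end{lem}

\begin{proof}
\runin{Step 1.} {\slshape There are $\delta,C_0>0$ such that if
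$|u-u(0)|\le\delta$ on $\dd$, then $|u(z)-u(0)|\le C_0e$ for $|z|\le2/3$.}

\smallskip
Recall the Calder\'on--Zygmund inequality
$\norm{\nabla g}_4\le\kappa\norm{g_x+J_{st}g_y}_4$ for compactly supported
$g\in W^{1,4}$. Cover $K$ by finitely many charts, bi-Lipschitz for the distance
of $\rr^N$, in which $\norm{J-J_{st}}\le1/(2\kappa)$. If $\delta$ is small,
$u(\dd)$ lies in one of them. In that chart let $m$ be the mean of $u$, and put
$g=\chi(u-m)$, where $\chi\in\calc_0^\infty(\dd)$ equals $1$ on $|z|\le2/3$. By
\eqref{CR}, $|g_x+J(u)g_y|\le C|u-m|$. Therefore
$\norm{\nabla g}_4\le\frac12\norm{\nabla g}_4+C\norm{u-m}_4$, and the Sobolev
and Poincar\'e inequalities give
\[
\sup|g|\le C\norm{\nabla g}_4\le C\norm{u-m}_4\le Ce .
\]

\runin{Step 2.} {\slshape The lemma holds with $\eps=\delta/(4C_0)$.}

\smallskip
Replacing $u$ by $u(rz)$, $r<1$, we may assume that $u$ is uniformly continuous.
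Let $d$ be the hyperbolic distance, with $\tanh d(0,z)=|z|$, and let
\[
\omega(t)=\sup\{|u(a)-u(b)|:d(a,b)\le t\}.
\]
Then $\omega(2t)\le2\omega(t)$, and $\omega(t)\to0$ as $t\to0$. Suppose that
$t\le1/2$ and $\omega(t/2)\le\delta/4$. Then $\omega(2t)\le\delta$, so Step 1
applies to all the maps $z\mapsto u(\varphi_a(z\tanh2t))$. Their gradients have
$L^2$ norm at most $e$. As $\tanh t\le\frac23\tanh2t$, we get
$\omega(t)\le C_0e\le\delta/4$. Starting from a small $t=2^{-k}$ and doubling,
we reach $\omega(1/2)\le C_0e$. It remains to note that $\tanh\frac12>\frac13$.
\end{proof}

\head{2.3. Proof of Theorem \ref{fatou}}

View $u=(u^1,\dots,u^N)$ as a map into $\rr^N$, and put $v=M\rho\circ u$. By
(S), for $M$ large the functions $v\pm u^j$ and $v-|u|^2$ are subharmonic. Thus
$|\Delta u^j|\le\Delta v$ and $\Delta|u|^2\le\Delta v$ as measures, and
\begin{equation}\label{en}
2|\nabla u|^2=\Delta|u|^2-2\sum_ju^j\Delta u^j\le C\Delta v .
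\end{equation}
The identity here follows by mollifying $u$, which is continuous, lies in
$W^{1,2}_{loc}$, and has a measure as its Laplacian.

Apply Lemma \ref{mean} to $v$ and to each $v+u^j$. For almost every $\xi\in\T$
we obtain $c\in\rr$ and $p\in\rr^N$ such that, as $a\to\xi$ non-tangentially,
\[
v_a:=v\circ\varphi_a\to c\quad\text{and}\quad u_a:=u\circ\varphi_a\to p
\qquad\text{in }L^1_{loc}(\dd).
\]
Take $\chi\in\calc^\infty_0(\dd)$, $\chi\ge0$, equal to $1$ on $|z|\le1/2$.
Inequality \eqref{en} is conformally invariant, so
\[
\int_{|z|<1/2}|\nabla u_a|^2\le C\int\chi\,\Delta v_a
=C\int(v_a-c)\,\Delta\chi\longrightarrow0 .
\]
By Lemma \ref{energy}, applied to $u_a(z/2)$, the difference $u_a-u(a)$ tends to
$0$ uniformly on $|z|\le1/6$. On the same disc $u_a\to p$ in $L^1$. Hence
$u(a)\to p$, and $p\in K$ because $K$ is closed. \qed

\section{A Harmonic Barrier and the Privalov-type Theorem}

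\head{3.1. A computation}

\begin{lem}\label{calc}
Let $f\in\calc^1\cap W^{2,2}_{loc}$ map an open subset of $\cc$ into
$\cc^m\setminus\{0\}$. Suppose that for some function $V\ge0$
\begin{equation}\label{hyp}
|f_{\bar z}|\le V|f|,\qquad|\Delta f|\le V|\nabla f|+V^2|f|\qquad\text{a.e.}
\end{equation}
Put $L=\log|f|$ and $s=|\nabla f|/|f|$. If $F$ is smooth and $0\le F''\le2F'$ on
the range of $L$, then a.e.
\[
\Delta F(L)\ge\tfrac12F''(L)\,s^2-F'(L)\,(4Vs+V^2).
\]
\end{lem}

\begin{proof}
Let $\alpha=|f_z|/|f|$ and $\beta=|f_{\bar z}|/|f|$. Then
$s^2=2(\alpha^2+\beta^2)$, $|\nabla L|\le\alpha+\beta$, and
$\Delta L=s^2-2|\nabla L|^2+\operatorname{Re}\langle\Delta f,f\rangle/|f|^2$.
Hence
\begin{align*}
\Delta F(L)=F'\Delta L+F''|\nabla L|^2
&\ge F'(s^2-Vs-V^2)-(2F'-F'')(\alpha+\beta)^2\\
&=F''(\alpha+\beta)^2-F'(4\alpha\beta+Vs+V^2),
\end{align*}
with $F'$ and $F''$ evaluated at $L$. Finally, $(\alpha+\beta)^2\ge s^2/2$ and
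$4\alpha\beta\le3Vs$.
\end{proof}

If $J$ is Lipschitz, we may differentiate $u_x=-J(u)u_y$ and $u_y=J(u)u_x$ to
get
\begin{equation}\label{lap}
\Delta u=(J\circ u)_y\,u_x-(J\circ u)_x\,u_y,\qquad\text{so}\qquad
|\Delta u|\le C|\nabla u|^2 .
\end{equation}

\begin{lem}\label{pair}
Let $J\in\calc^{1,Lip}$. Each point of $X$ is the center of a coordinate ball
$U\subset\rr^{2n}$ with the following property, for some constant $A$. If
$D\subset\cc$ is open, $u_1,u_2:D\to U$ are $J$-holomorphic, and
\[
f=(I-iJ(u_1))(u_1-u_2):D\to\cc^{2n},
\]
then the function
\[
v=-\log\log\frac1{|f|}+A\,(|u_1|^2+|u_2|^2)
\]
is subharmonic and bounded above. It equals $-\infty$ exactly where $u_1=u_2$,
and it tends to $-\infty$ when $u_1-u_2\to0$.
\end{lem}

\begin{proof}
Put $w=u_1-u_2$, $P=I-iJ(u_1)$ and $S=(|\nabla u_1|^2+|\nabla u_2|^2)^{1/2}$. We
use two properties of the complex matrix $P$. First, $PJ(u_1)=iP$. Second,
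$\operatorname{Re}f=w$, so that $|w|\le|f|$ and $|\nabla w|\le|\nabla f|$.

By \eqref{lap}, $\Delta u$ is a quadratic form in $\nabla u$ whose coefficients
are Lipschitz functions of $u$. Subtracting the equations for $u_1$ and $u_2$,
we find
\[
|w_x+J(u_1)w_y|\le CS|w|,\qquad|\Delta w|\le C(S|\nabla w|+S^2|w|).
\]
Since $dJ$ is Lipschitz, \eqref{lap} also gives $|\nabla P|\le CS$ and
$|\Delta P|\le CS^2$ a.e. Now
\[
2f_{\bar z}=P\,(w_x+J(u_1)w_y)+2P_{\bar z}w,\qquad
\Delta f=P\Delta w+2\nabla P\cdot\nabla w+(\Delta P)w .
\]
So \eqref{hyp} holds with $V=C_1S$, where $C_1$ depends only on the bounds for
$J$ in the chart.

Shrink $U$ so that $\log|f|\le-1$ and, by \eqref{lap},
$\Delta(|u_1|^2+|u_2|^2)\ge S^2$. Where $f\ne0$, apply Lemma \ref{calc} with
$F(t)=-\log(-t)$. Here $F'=1/|L|\le1$ and $F''=1/L^2$, so
\[
\Delta F(L)\ge\frac12\Big(\frac s{|L|}\Big)^2-4V\frac s{|L|}-V^2\ge-9V^2 .
\]
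With $A=9C_1^2$, the function $v$ is therefore subharmonic where $f\ne0$. It is
continuous with values in $[-\infty,\infty)$, and at the zeros of $f$ the
sub-mean inequality is trivial. The last assertions follow from
$|w|\le|f|\le C|w|$.
\end{proof}

\head{3.2. The barrier}

For $\xi\in\T$ and integers $k\ge2$ consider the truncated cones
\[
\Gamma_k(\xi)=\big\{z\in\dd:\ |z|>1-1/k,\ \ \big|z-|z|\xi\big|<(1-|z|)/k\big\}.
\]
They shrink to $\xi$ as $k\to\infty$. Following \cite{IR2}, we call a limit at
$\xi$ taken within some $\Gamma_k(\xi)$ a {\slshape\sffamily restricted} limit.

\begin{lem}\label{barrier}
Let $v$ be subharmonic and bounded above on an open set $D\subset\dd$, and let
$E\subset\T$ have positive measure. Suppose that for each $\xi\in E$ the set $D$
contains some $\Gamma_k(\xi)$, and $v(r\xi)\to-\infty$ as $r\to1$. Then
$v=-\infty$ on a non-empty open subset of $D$.
\end{lem}

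\begin{proof}
Assume $v\le0$. The sets $\{\xi:\Gamma_k(\xi)\subset D\}$ are closed and cover
$E$. After shrinking $E$, we may thus assume that a single $k$ serves for all
$\xi\in E$, and also that $E$ lies in a half circle. Let $h>0$ be the Poisson
integral of the indicator function of $\T\setminus E$.

If $z\in\dd\setminus D$ and $r=|z|>1-1/k$, then the arc
$\{\xi:|\xi-z/r|<(1-r)/k\}$ misses $E$. Its length is at least $2(1-r)/k$, and
on it $(1-r^2)/|\xi-z|^2\ge1/(4(1-r))$. So $h(z)\ge1/(4\pi k)$. On
$|z|\le1-1/k$ the function $h$ has a positive minimum. Hence $h>c$ on
$\dd\setminus D$ for some $c\in(0,1)$.

For $\eps>0$ define
\[
\psi=\max(0,\ \eps v+c-h)\ \text{ on }D,\qquad\psi=0\ \text{ on }\dd\setminus D.
\]
This function vanishes on the open set $\{h>c\}\supset\dd\setminus D$, so it is
subharmonic on all of $\dd$. It satisfies $0\le\psi\le c$. Its radial limit is
$0$ on $E$, where $v\to-\infty$, and a.e.\ off $E$, where $h\to1$. The circle
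means of $\psi$ are thus non-negative, non-decreasing and tend to $0$, so
$\psi\equiv0$. Letting $\eps\to0$, we get $v=-\infty$ on the open set
$\{h<c\}\subset D$. This set is non-empty because $h\to0$ a.e.\ on $E$.
\end{proof}

\head{3.3. Proof of Theorem \ref{priva}}

Cover $X$ by countably many balls $U$ from Lemma \ref{pair}. The common
restricted limit of $u_1$ and $u_2$ is measurable on $E$, being a pointwise
limit of continuous maps. So it lies in one ball $U$ on a set of positive
measure. Lemma \ref{barrier} applies to this set, to
$D=u_1^{-1}(U)\cap u_2^{-1}(U)$, and to the function $v$ of Lemma \ref{pair}. It
shows that the interior $Z$ of $\{u_1=u_2\}$ is non-empty.

Let $a\in\dd$ be in the closure of $Z$. Then $u_1(a)=u_2(a)$, so Lemma
\ref{pair} applies on a small disc around $a$. The resulting subharmonic
function is $-\infty$ on a non-empty open subset of this disc, hence on all of
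it. Thus $a\in Z$. Since $\dd$ is connected, $Z=\dd$. \qed

\head{3.4. Stratified pluripolar sets}

The barrier also yields the ``geometric inclusion'' \cite[Theorem 3.1]{IR2},
which we did not need above. The propagation across polar sets in the proof is
adapted from \cite{IR2}.

\begin{corol}
Let $J$ be continuous, and let
$\varnothing=W_{-1}\subset W_0\subset\dots\subset W_m=W$ be closed subsets of
$X$. Suppose that near each point of $W_j\setminus W_{j-1}$ the set $W_j$ is the
$-\infty$ set of a $J$-psh function. If a $J$-holomorphic $u:\dd\to X$ has
restricted limits in $W$ on a set of positive measure, then $u(\dd)\subset W$.
\end{corol}

\begin{proof}
Cover $W$ by countably many open sets $U$ carrying such functions $\lambda$,
bounded above. For one of them Lemma \ref{barrier} applies to $\lambda\circ u$
on $u^{-1}(U)$. So there is a least $j$ for which the interior $Z$ of
$u^{-1}(W_j)$ is non-empty. By minimality, the functions $\lambda\circ u$ coming
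from lower strata are not identically $-\infty$ on any disc. Hence the closed
set $Y=u^{-1}(W_{j-1})$ is polar, and $\dd\setminus Y$ is connected and dense.
As in \S 3.3, the non-empty open set $Z\setminus Y$ is closed in
$\dd\setminus Y$. Therefore $Z$ is dense, and $u(\dd)\subset W_j$.
\end{proof}

\section{The Blaschke Condition}

\head{4.1. Chirka's function for a Lipschitz structure}

Choose coordinates $x\in\cc^n$ centered at $p$, with $J(0)=J_{st}$. By
\eqref{CR} and \eqref{lap}, a $J$-holomorphic map into this chart satisfies
$|u_{\bar z}|\le C_2|u||\nabla u|$ and $|\Delta u|\le C_2|\nabla u|^2$. So, where
$u\ne0$, \eqref{hyp} holds for $f=u$ with $V=C_2|\nabla u|=C_2s|u|$. Apply Lemma
\ref{calc} with $F(t)=t+Ae^t$ and $A=20C_2$. For $0<|u|<1/A$ we have
$F''=A|u|$, $F'\le2$ and $V\le s$. Therefore
\[
\Delta(\log|u|+A|u|)\ge s^2|u|\,(A/2-10C_2)=0 .
\]
It follows that $\log|x|+A|x|$ is $J$-psh near $p$.

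\head{4.2. Proof of Theorem \ref{bla}}

From here we argue as in \cite{IR2}. Let $\chi\ge0$ be a smooth cut-off function
with small support, equal to $1$ near $p$. Put $\eta=\chi\cdot(\log|x|+A|x|)$.
This function is $J$-psh near $p$ and smooth away from $p$. By (S),
$v=(M\rho+\eta)\circ u$ is subharmonic for large $M$. It is bounded above. It is
not identically $-\infty$, because $\rho\circ u$ is finite a.e.\ and
$u\not\equiv p$.

If $u(\zeta)=p$, then $v(z)\le\log|z-\zeta|+O(1)$ near $\zeta$, since $u$ is
$\calc^1$. So the measure $\nu=\frac1{2\pi}\Delta v$ has mass at least $1$ at
$\zeta$, and (R) gives
\[
\sum_{\zeta\in u^{-1}(p)}(1-|\zeta|)\le\int(1-|\zeta|^2)\,d\nu<\infty .
\]
This proves the theorem. \qed

\end{document}
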